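\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ba}{\mathbb B}
\newcommand{\Ha}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{How much of one helicity does a zero mode need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetic field $B$ on $\R^3$ is the sum of a part of positive and a part of negative helicity. We prove that if $B$ supports a zero mode of the Dirac operator, then one of these parts has $\dot H^{-1/2}$ norm at least $3\pi$, with equality exactly for the conformal images of the Loss--Yau field. We also find the sharp constant in the bound on these norms by $\|B\|_{3/2}$. The new criterion therefore contains the bound $\|B\|_{3/2}\ge 2S_3$ of Frank and Loss and its sharp form $\|B\|_{3/2}\ge 4S_3$ due to Wang and Zhang, and it is strictly stronger. The main idea is to pass to four dimensions, where a field of one helicity becomes invisible to spinors of one chirality.
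\end{abstract}

\maketitle

\section{Introduction}

A magnetic field $B=\curl A$ on $\R^3$ supports a zero mode if the equation
\begin{equation}\label{zeromode}
\sigma\cdot(-i\nabla-A)\psi=0
\end{equation}
has a nontrivial decaying solution $\psi:\R^3\to\C^2$. Here $\sigma$ is the vector of Pauli matrices. Such a spinor can be concentrated, together with its field, at no cost in kinetic energy. This is why a one-electron atom in a self-generated field collapses when the nuclear charge is large \cite{FLL}. The basic example is due to Loss and Yau \cite{LY}. For a unit spinor $\eta$ and $w=\langle\eta,\sigma\eta\rangle$ it reads
\begin{equation}\label{lossyau}
\psi_0=\frac{1+i\sigma\cdot x}{(1+|x|^2)^{3/2}}\,\eta,\qquad
A_0=3\,\frac{(1-|x|^2)w+2(w\cdot x)x+2w\wedge x}{(1+|x|^2)^2}.
\end{equation}
One has $|A_0|=3(1+|x|^2)^{-1}$ and $B_0:=\curl A_0=4(1+|x|^2)^{-1}A_0$. Equation \eqref{zeromode} is conformally invariant, so every \emph{M\"obius image} of $B_0$ supports a zero mode too. By this we mean the pull-back of $B_0$, as a two-form, under a M\"obius transformation of either orientation.

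Many other examples are known \cite{ES}, although a generic field has no zero mode \cite{BE}. Frank and Loss \cite{FL} asked how large a field with a zero mode must be, and they proved that $\|B\|_{3/2}\ge2S_3$. Here and below
$$
S_3=\tfrac34\,T_3^2,\qquad T_3=|\Sp^3|^{1/3}=(2\pi^2)^{1/3}
$$
are the sharp constants in the Sobolev inequalities for $\dot H^1(\R^3)$ and $\dot H^{1/2}(\R^3)$. In \cite{FL2} they obtained the sharp condition
\begin{equation}\label{fl2}
\|A\|_3\ge\sqrt{3S_3}=\tfrac32\,T_3
\end{equation}
on the vector potential. Recently Wang and Zhang \cite{WZ1} proved the sharp helicity inequality
\begin{equation}\label{wzcurl}
\Big|\int_{\R^3}A\cdot B\,dx\Big|\le\frac1{2T_3}\,\|B\|_{3/2}^2
\end{equation}
and used it to show that a zero mode requires
\begin{equation}\label{wz}
\|B\|_{3/2}\ge4S_3 ,
\end{equation}
with equality only for the M\"obius images of $B_0$. They treated higher dimensions in \cite{WZ2}.

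The constant in \eqref{wz} cannot be raised. Our aim is to replace the norm by a weaker one without losing anything in the constant. Put $|\nabla|=\sqrt{-\Delta}$ and
$$
\|B\|_{-1/2}^2=(B,|\nabla|^{-1}B)=\frac1{2\pi^2}\iint_{\R^3\times\R^3}\frac{B(x)\cdot B(y)}{|x-y|^2}\,dx\,dy .
$$
This is the norm of $\dot H^{-1/2}$, a space that strictly contains $L^{3/2}$. A divergence free field $B\in\dot H^{-1/2}$ splits orthogonally into its parts of positive and negative helicity,
$$
B_\pm=\tfrac12\big(B\pm|\nabla|^{-1}\curl B\big),\qquad\curl B_\pm=\pm|\nabla|B_\pm .
$$
They have the vector potentials $A_\pm=\pm|\nabla|^{-1}B_\pm\in\dot H^{1/2}\subset L^3$. The helicity of $B$ is
$$
\mathcal H(B)=(A_++A_-,B)=\|B_+\|_{-1/2}^2-\|B_-\|_{-1/2}^2 .
$$
Up to units, $\|B_\pm\|^2_{-1/2}$ are the numbers of right and left circularly polarized photons in the field; see \cite{Z}, and \cite{G} for the conformal invariance of such norms.

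A first bound is easy. By \eqref{fl2} and Sobolev's inequality, a zero mode requires $\|B\|_{-1/2}^2\ge\frac92\pi^2$, so one of the parts $B_\pm$ has norm at least $\frac32\pi$. Our main result is that the truth is twice as large.

\begin{theorem}\label{main}
Let $A\in L^3(\R^3:\R^3)$ with $B=\curl A\in\dot H^{-1/2}$. Suppose that \eqref{zeromode} has a weak solution $0\not\equiv\psi\in L^p(\R^3:\C^2)$, where $3/2<p<\infty$. Then
\begin{equation}\label{mainineq}
\max\big\{\|B_+\|_{-1/2},\,\|B_-\|_{-1/2}\big\}\ge3\pi ,
\end{equation}
or, equivalently, $\|B\|_{-1/2}^2+|\mathcal H(B)|\ge18\pi^2$. Equality holds if and only if $B$ is a M\"obius image of $B_0$.
\end{theorem}

In particular $\|B\|_{-1/2}\ge3\pi$, and this is sharp as well. The comparison with \eqref{wz} is provided by our second result.

\begin{theorem}\label{chiral}
If $B\in L^{3/2}(\R^3:\R^3)$ is divergence free, then
\begin{equation}\label{chiralineq}
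\|B_\pm\|_{-1/2}^2\le\frac1{2T_3}\,\|B\|_{3/2}^2 .
\end{equation}
Equality holds for one of the signs if and only if $B$ is a multiple of a M\"obius image of $B_0$, and then the other part of $B$ vanishes.
\end{theorem}

Thus \eqref{wzcurl} remains true when the term of the opposite sign is dropped from the helicity. Since $(2T_3)^{-1/2}=3\pi/(4S_3)$, every field with a zero mode satisfies
$$
\frac{\|B\|_{3/2}}{4S_3}\ \ge\ \frac{\max_\pm\|B_\pm\|_{-1/2}}{3\pi}\ \ge\ 1 .
$$
So Theorem \ref{main} contains \eqref{wz} and its cases of equality. The results of \cite{WZ1,WZ2} are not used in our proofs.

The gain over \eqref{wz} can be arbitrarily large. For a sum of $N$ distant translates of one field, the first quotient above is of order $N^{2/3}$ and the second of order $N^{1/2}$. Theorem \ref{main} also applies to fields on which both \eqref{fl2} and \eqref{wz} are silent. For instance, let $A(x)=s(A_0(x)-A_0(-x))$ with $3/4<s<1$. Then $\|B_\pm\|_{-1/2}=3\pi s$, whereas
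$$
\|B\|_{3/2}=2(4/7)^{2/3}s\cdot4S_3>4S_3,\qquad
\|A\|_3=2(2/5)^{1/3}s\sqrt{3S_3}>\sqrt{3S_3}.
$$
No change of gauge lowers the last norm, because $\dive(|A|A)=0$.

Our argument allows for an additional potential. For a matrix $M$ we denote by $|M|$ its operator norm.

\begin{theorem}\label{matrix}
Let $A$ and $B$ be as in Theorem \ref{main}, and let $M\in L^3(\R^3)$ take values in the Hermitian $2\times2$ matrices. If
\begin{equation}\label{matrixeq}
\sigma\cdot(-i\nabla-A)\psi=M\psi
\end{equation}
has a weak solution $0\not\equiv\psi\in L^p(\R^3:\C^2)$, where $3/2<p<\infty$, then
\begin{equation}\label{matrixineq}
\frac{\max_\pm\|B_\pm\|_{-1/2}}{3\pi}+\frac{\|M\|_3}{\sqrt{3S_3}}\ge1 .
\end{equation}
For every $0\le s\le1$, equality holds for $A=sA_0$, $M=3(1-s)(1+|x|^2)^{-1}$ and $\psi=\psi_0$.
\end{theorem}

The case $A=0$ gives back both \eqref{fl2} and the sharp bound for scalar potentials in \cite[Theorem 1.2]{FL}.

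To prove these criteria we regard $\R^3$ as the common boundary of two half-spaces in $\R^4$. On one of them $B_-$ extends to a field that drops out of the square of the Weyl operator, and on the other $B_+$ does. This is a familiar property of self-dual fields \cite{AHS}. The boundary values of suitably weighted harmonic spinors from the two sides form complementary subspaces. The Dirac form is positive on the first if $B_+$ is small and negative on the second if $B_-$ is small, and then there is no zero mode. Harmonic spinors in a conformally rescaled filling were used by Hijazi, Montiel and Zhang \cite{HMZ} to bound Dirac eigenvalues without a magnetic field. The splitting into spaces of boundary values is classical \cite{BW}. As in \cite{FL}, the constants come from improved Kato inequalities; see also \cite{SW,CGH}.

We prove Theorem \ref{chiral} first, in Sections \ref{sec:sphere}--\ref{sec:chiral}. Sections \ref{sec:dirac} and \ref{sec:equality} deal with zero modes, and Section \ref{sec:open} lists some questions that we leave open.

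\section{Helicity and self-dual forms}\label{sec:sphere}

Let $\Ba$ be the unit ball of $\R^4$, with coordinates $y_0,\dots,y_3$ and $r=|y|$. \emph{All integrals and norms on $\Sp^3$ and $\Ba$ are taken with respect to the usual measures divided by $|\Sp^3|$.} We write $G^\pm$ for the self-dual and anti-self-dual parts of a two-form $G$ in four dimensions.

A real one-form on $\Sp^3$ decomposes as $\alpha=\alpha_++\alpha_-+d\varphi$, where $\alpha_\pm$ lie in the positive and negative spectral subspaces of $\curl=*d$. We set
$$
h_\pm(\alpha)=\pm\frac12\int_{\Sp^3}\alpha_\pm\cdot\curl\alpha_\pm\ge0,
\qquad\text{so that}\qquad
\frac12\int_{\Sp^3}\alpha\wedge d\alpha=h_+(\alpha)-h_-(\alpha).
$$

We recall the standard description of the eigenforms. If $\curl J=\lambda J$ with $\lambda>0$, then
$$
F=\lambda^{-1}d(r^\lambda J)=r^\lambda\Big(\frac{dr}r\wedge J+*J\Big)
$$
is closed and self-dual on $\R^4\setminus\{0\}$. Write $F=\sum_{k=1}^3f_k\omega_k$, where $\omega_1=dy_0\wedge dy_1+dy_2\wedge dy_3$ and $\omega_2,\omega_3$ arise by cyclic permutation of $1,2,3$. The equation $dF=0$ says that
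\begin{equation}\label{closed}
\partial_0f=\curl f,\qquad\dive f=0,
\end{equation}
with $\curl$ and $\dive$ taken in $y_1,y_2,y_3$. Thus $f$ is harmonic and homogeneous of degree $\lambda-2>-2$. It is therefore a polynomial, and $\lambda\ge2$. The eigenspace for $\lambda=2$ has dimension three. Under an orientation preserving stereographic projection it consists of the multiples of the potentials $A_0$ in \eqref{lossyau}. Negative eigenvalues lead in the same way to anti-self-dual forms.

Let $\cE$ be the space of finite sums of eigenforms with positive eigenvalues. By linearity, each $J\in\cE$ has an associated $F$ and $f$. Let $\iota$ denote contraction with the position vector $y$. Then $|\iota F|=r|f|$, and $\iota F$ restricts to $J$ on $\Sp^3$. In the orthonormal frame $\iota\omega_k$ of $\Sp^3$, the components of $J$ are $f$ and those of $\curl J$ are $(\partial_r+2)f$.

\begin{lemma}\label{extension}
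For every smooth one-form $\alpha$ on $\Sp^3$,
\begin{equation}\label{minext}
2h_\pm(\alpha)=\min\int_\Ba|(d\tilde\alpha)^\pm|^2 ,
\end{equation}
where $\tilde\alpha$ runs through the smooth one-forms on $\overline\Ba$ that restrict to $\alpha$. In particular, $h_\pm$ are invariant under orientation preserving M\"obius transformations. If a divergence free $B\in L^{3/2}(\R^3:\R^3)$ corresponds to the two-form $d\alpha$ under an orientation preserving stereographic projection, then
\begin{equation}\label{transfer}
\|B_\pm\|_{-1/2}^2=2\,|\Sp^3|\,h_\pm(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Extend each eigenform in the expansion of $\alpha_\pm$ with the factor $r^{|\lambda|}$, and extend $d\varphi$ by an exact form. Let $G$ be the differential of the resulting extension of $\alpha$. Then $G^\pm$ is the differential of the extension of $\alpha_\pm$. Stokes' theorem gives $\int|G^\pm|^2=\pm\int G^\pm\wedge G^\pm=2h_\pm(\alpha)$. For any other extension it gives
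$$
\int_\Ba\langle d\tilde\alpha-G,G^\pm\rangle=\pm\int_\Ba(d\tilde\alpha-G)\wedge G^\pm=0 .
$$
This proves \eqref{minext}, whose right side is conformally invariant.

Let $B=\curl A$ with $A\in C_c^\infty(\R^3)$. The same argument in the half-space $\{y_0<0\}$, with the extensions $e^{y_0|\nabla|}A_\pm$, shows that $\|B_\pm\|_{-1/2}^2$ is the minimum of $\int|(d\tilde A)^\pm|^2dy$ over the extensions $\tilde A\in\dot H^1$ of $A$. In both problems the infimum is unchanged if the extension is required to vanish near the point at infinity; one simply multiplies by a cut-off function. A conformal map from the half-space to the ball now gives \eqref{transfer}. The general case follows by density, since both sides are continuous on $L^{3/2}$.
\end{proof}

For a function $\chi$ on $\Sp^3$ with harmonic extension $X$ to $\Ba$, put
$$
E(\chi)=\int_\Ba|\nabla X|^2+\int_{\Sp^3}\chi^2 .
$$
This form has the eigenvalue $l+1$ on spherical harmonics of degree $l$. If $\Theta$ is an orientation preserving M\"obius transformation of $\Ba$ with conformal factor $|\Theta'|$, then $X_\Theta=|\Theta'|\,X\circ\Theta$ is harmonic. The sharp trace inequality \cite{Be,Es} states that
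\begin{equation}\label{beckner}
\|\chi\|_3^2\le E(\chi).
\end{equation}
Both sides are invariant under $X\mapsto X_\Theta$, and equality holds if and only if some $X_\Theta$ is constant. We define
$$
R(\chi)=\inf_\Theta\ \frac14\int_\Ba r^2|\nabla X_\Theta|^2\ \le\ \frac14E(\chi).
$$

\begin{lemma}\label{cone}
Let $J\in\cE$ and $\varepsilon>0$, and put
\begin{equation}\label{gamma}
\chi=(|J|^2+\varepsilon^4)^{1/4},\qquad\gamma=J/\chi .
\end{equation}
Then
$$
h_+(\gamma)-h_-(\gamma)\ge E(\chi)-\varepsilon^2\qquad\text{and}\qquad h_-(\gamma)\le R(\chi).
$$
\end{lemma}

\begin{proof}
By \eqref{closed}, $|\partial_0f|^2\le2\sum_{k=1}^3|\partial_kf|^2$, that is, $|\partial_0f|^2\le\frac23|\nabla f|^2$. By rotation invariance the same holds for the derivative in any direction. Hence $P=|f|^2+\varepsilon^4$ satisfies
$$
|\nabla P|^2\le\tfrac83P|\nabla f|^2=\tfrac43P\Delta P ,
$$
which means that $U=P^{1/4}$ is subharmonic. Since $U=\chi$ on $\Sp^3$, we have $U\le X$ in $\Ba$ and $\partial_rU\ge\partial_rX$ on $\Sp^3$. Therefore
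$$
\tfrac12\gamma\cdot\curl\gamma=\frac{f\cdot(\partial_r+2)f}{2\chi^2}
=\chi\,\partial_rU+\chi^2-\frac{\varepsilon^4}{\chi^2}\ge\chi\,\partial_rX+\chi^2-\varepsilon^2 .
$$
Integration gives the first inequality.

For the second we use the extension $\tilde\gamma=\iota F/X$. In
$$
d\tilde\gamma=X^{-1}d\iota F-X^{-2}\,dX\wedge\iota F
$$
the first term is self-dual, because $d\iota F$ is the derivative of $F$ under dilations. The second term is decomposable, so its two parts have the same length. As $|f|\le X^2$, we find $|(d\tilde\gamma)^-|^2\le\frac12r^2|\nabla X|^2$. By \eqref{minext}, $h_-(\gamma)\le\frac14\int r^2|\nabla X|^2$.

The same reasoning applies to the pair $\Theta^*F$, $X_\Theta$. Indeed, $\Theta^*F$ is closed and self-dual, its coefficient vector has length $|\Theta'|^2|f|\circ\Theta\le X_\Theta^2$, and $\iota\Theta^*F$ restricts to $|\Theta'|\Theta^*J$. Thus $\iota\Theta^*F/X_\Theta$ restricts to $\Theta^*\gamma$. Since $h_-(\Theta^*\gamma)=h_-(\gamma)$, we may take the infimum over $\Theta$.
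\end{proof}

\section{A Sobolev inequality with a remainder term}\label{sec:sobolev}

We need to know that the deficit in \eqref{beckner} is larger than $R(\chi)$.

\begin{proposition}\label{remainder}
There is a $\theta<1$ such that every smooth positive function $\chi$ on $\Sp^3$ satisfies
$$
R(\chi)\le\theta\,\big(E(\chi)-\|\chi\|_3^2\big).
$$
\end{proposition}

With some finite $\theta$, this follows from the stability inequality of Bianchi--Egnell type in \cite{CFW}; compare \cite{BiEg}. The point is the size of the constant. An explicit improvement of a different Sobolev inequality plays a similar role in \cite{WZ2}. Our use of a pointwise bound on the extension is in the spirit of the refined Sobolev inequalities in \cite{Le}.

\begin{proof}
\emph{Step 1. Normalization.} We have $(1-r^2)X_\Theta=((1-r^2)X)\circ\Theta$. So we may assume that $(1-r^2)X$ attains its maximum at the origin and that $X(0)=1$. Then $\nabla X(0)=0$ and
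\begin{equation}\label{obstacle}
X-1\le\frac{r^2}{1-r^2}.
\end{equation}
Thus $\chi=1+Y$ with $Y=\sum_{j\ge1}Y_j$, where $Y_j$ is a spherical harmonic of degree $j+1$. Let $m=\int Y^2$, which we may assume to be positive, and write $\langle g(j)\rangle=m^{-1}\sum_jg(j)\int Y_j^2$. Put
$$
n=\langle j\rangle,\qquad v=\Big\langle1-\frac1j\Big\rangle\in[0,1],\qquad
u=n-1-2v=\Big\langle\frac{(j-1)(j-2)}j\Big\rangle\ge0 .
$$
Then $E(\chi)=1+(n+2)m$ and $\int r^2|\nabla X|^2=m\langle j+\frac2{j+3}\rangle$. For integers $j\ge1$ one has $\frac1{2(j+3)}\le\frac18-\frac1{20}(1-\frac1j)$, and so
$$
R(\chi)\le(n+2-\kappa)m,\qquad\text{where}\quad\kappa=\frac34n+\frac{15}8+\frac v{20}.
$$
We shall show that, for a universal $c>0$,
\begin{equation}\label{goal}
\int_{\Sp^3}\chi^3=1+3m+\int_{\Sp^3}Y^3\le(1+km)^{3/2},\qquad k=(1-c)\kappa .
\end{equation}
Since $\kappa\ge n+2-\kappa$, this gives the proposition with $\theta=(1+c)^{-1}$.

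\emph{Step 2. Two bounds on the cubic term.} We claim that
\begin{equation}\label{cubic}
\int_{\Sp^3}Y^3\le m\min\{a,\,b\sqrt m\},\qquad a=\frac9{32}(5n-1+v),\quad b=(n+3)\sqrt n .
\end{equation}
Apply \eqref{beckner} to $s+Y$ with $s=\sqrt{m/n}$. Since $E(s+Y)=s^2(n+1)^2$, we get $s^3+3ns^3+\int Y^3\le s^3(n+1)^3$. This is the bound with $b$.

For the other bound fix $\omega\in\Sp^3$ and consider, for $s\ge0$,
$$
g(s)=\frac{e^{2s}-1}2\big(X(e^{-s}\omega)-1\big)=\frac12\sum_{j\ge1}\big(e^{-(j-1)s}-e^{-(j+1)s}\big)Y_j(\omega).
$$
Then $g(0)=0$, $g'(0)=Y(\omega)$, and $g\le\frac12$ by \eqref{obstacle}. Taylor's formula and the Schwarz inequality give, for every $\ell>0$,
$$
\ell\,Y(\omega)-\frac12\le-\int_0^\ell(\ell-s)g''(s)\,ds\le\Big(\frac{\ell^3}3\int_0^\infty g''(s)^2\,ds\Big)^{1/2}.
$$
If $Y(\omega)>0$, the choice $\ell=3/(2Y(\omega))$ yields $Y(\omega)^3\le\frac98\int_0^\infty(g'')^2ds$. Otherwise this inequality is trivial. We integrate it over $\omega$, use the orthogonality of the $Y_j$, and note that
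$$
\int_0^\infty\big((j-1)^2e^{-(j-1)s}-(j+1)^2e^{-(j+1)s}\big)^2ds=5j-\frac1j .
$$
This gives the bound with $a$.

\emph{Step 3. An elementary inequality.} For $K\ge0$,
$$
(1+K)^{3/2}\ge1+\frac32K+\frac{9K^2}{4(6+K)} .
$$
Indeed, with $\tau=\sqrt{1+K}$ this reduces to $(\tau-1)^2(4\tau+1)\ge0$. Hence \eqref{goal} follows from
\begin{equation}\label{goal2}
3+\min\{a,\,b\sqrt m\}\le G(m):=\frac32k+\frac{9k^2m}{4(6+km)} .
\end{equation}
We fix $u,v$ and prove this for all $m>0$. The function $G$ is increasing. Moreover, $G(m)-b\sqrt m$ is decreasing for $m\le a^2/b^2$, because $k\le\frac34(n+3)$ and $a\le\frac{45}{32}n$ imply $G'\le\frac38k^2\le b^2/(2a)$. It therefore suffices to consider $m=a^2/b^2$. There \eqref{goal2} becomes
\begin{equation}\label{goal3}
k\,(15k-12-4a)\,a^2\ge12\,(6+2a-3k)\,b^2 .
\end{equation}
In terms of $u$ and $v$,
\begin{align*}
\kappa&=\tfrac1{40}(105+62v+30u),&15\kappa-12-4a&=\tfrac38(61+29v+15u),\\
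a&=\tfrac9{32}(4+11v+5u),&6+2a-3\kappa&=\tfrac3{80}(10+41v+15u).
\end{align*}
So for $c=0$, inequality \eqref{goal3} reads $P_1\ge\frac{16384}{27}P_2$, where
\begin{align*}
P_1&=(105+62v+30u)(61+29v+15u)(4+11v+5u)^2,\\
P_2&=(10+41v+15u)(1+2v+u)(4+2v+u)^2 .
\end{align*}
Expanding, one finds
\begin{align*}
P_1-607P_2={}&(5v-2)^2(1280+2180v+738v^2)\\
&+240+200v+101v^2+59v^3+12v^4\\
&+u\,(19320+53222v+96743v^2+44096v^3)\\
&+u^2(30375+68642v+38818v^2)\\
&+u^3(15110+14983v)+2145u^4\ >\ 0 .
\end{align*}
Finally, the three quantities $\kappa$, $15\kappa-12-4a$ and $6+2a-3\kappa$ are comparable, uniformly in $u,v\ge0$. Replacing $\kappa$ by $(1-c)\kappa$ therefore changes each of them by a factor $1+O(c)$. Since $607>\frac{16384}{27}$, inequality \eqref{goal3} holds for a small universal $c>0$.
\end{proof}

\section{Proof of Theorem \ref{chiral}}\label{sec:chiral}

We first show that the positive parts of the forms \eqref{gamma} are dense.

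\begin{lemma}\label{dense}
For every one-form $\alpha\in H^{1/2}(\Sp^3)$ there are $J_N\in\cE$ and $\varepsilon_N\to0$ such that the corresponding forms $\gamma_N$ satisfy $h_+(\gamma_N-\alpha)\to0$.
\end{lemma}

\begin{proof}
By a diagonal argument it suffices to treat $\alpha\in\cE$ and a fixed $\varepsilon>0$. Let $\cE_N$ be spanned by the eigenforms with $0<\lambda\le N$, and let $J_N$ minimize
$$
\int_{\Sp^3}\Big(\frac23(|J|^2+\varepsilon^4)^{3/4}-J\cdot\alpha\Big)
$$
over $\cE_N$. Comparison with $J=0$ shows that $\|J_N\|_{3/2}$ is bounded. The Euler--Lagrange equation says that $\gamma_N-\alpha$ is orthogonal to $\cE_N$.

Let the gradient and the Laplacian of $\Sp^3$ act on the components in the frame $\iota\omega_k$. The components of an eigenform with $\lambda>0$ are spherical harmonics of degree $\lambda-2$, so $\Delta J_N\in\cE_N$. The Jacobian matrix of the map $J\mapsto J(|J|^2+\varepsilon^4)^{-1/4}$ is symmetric, with eigenvalues in $(0,1/\varepsilon]$. Consequently
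$$
\varepsilon\int|\nabla\gamma_N|^2\le\int\nabla\gamma_N\cdot\nabla J_N=-\int\alpha\cdot\Delta J_N=-\int\Delta\alpha\cdot J_N ,
$$
and the right side is bounded. Thus $\gamma_N$ is bounded in $H^1$, and
$$
h_+(\gamma_N-\alpha)\le(2N)^{-1}\|\curl(\gamma_N-\alpha)\|_2^2\to0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{chiral}]
\emph{Step 1. The dual inequality.} Put $[\alpha]=\inf_\varphi\|\alpha+d\varphi\|_3$. Let $C$ be the smallest number $\ge1$ such that
\begin{equation}\label{defC}
[\alpha_\pm]^2\le C\,h_\pm(\alpha)\qquad\text{for all }\alpha\in H^{1/2}(\Sp^3).
\end{equation}
It is finite by Sobolev's inequality, and by reflection it is the same for both signs. We claim that $C=1$.

Let $J,\chi,\gamma$ be as in \eqref{gamma}, and let $q=\gamma_-+d\varphi$ with $\varphi$ smooth. Consider the $\R^4$-valued function $\Gamma_s=(\gamma-sq,\ \varepsilon^2/\chi)$ and set $g(s)=\|\Gamma_s\|_3^2$. Since $|\Gamma_0|=\chi$, the derivative $g'(0)$ is a multiple of $\int J\cdot q=0$. Moreover,
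$$
g''(s)\le4\|\Gamma_s\|_3^{-1}\int|\Gamma_s||q|^2\le4\|q\|_3^2 .
$$
(This is the uniform smoothness of $L^3$; compare \cite{BCL}.) Hence $\|\gamma-q\|_3^2\le g(1)\le\|\chi\|_3^2+2\|q\|_3^2$. The form $\gamma-q$ differs from $\gamma_+$ by an exact form, so optimizing in $\varphi$ gives
$$
[\gamma_+]^2\le\|\chi\|_3^2+2C\,h_-(\gamma).
$$
Let $\delta=E(\chi)-\|\chi\|_3^2\ge0$. By Lemma \ref{cone} and Proposition \ref{remainder},
$$
\|\chi\|_3^2\le h_+(\gamma)-h_-(\gamma)+\varepsilon^2-\delta,\qquad h_-(\gamma)\le\theta\delta,\qquad5h_-(\gamma)\le h_+(\gamma)+\varepsilon^2 ,
$$
where the last inequality comes from $R\le E/4$. The first two give
\begin{equation}\label{key}
[\gamma_+]^2+(1-\theta)\delta\le h_+(\gamma)+\varepsilon^2+2(C-1)\,h_-(\gamma).
\end{equation}
We insert the third and pass to the limit along the sequence of Lemma \ref{dense}. The result is $[\alpha_+]^2\le(1+\frac25(C-1))h_+(\alpha)$ for all $\alpha$. Thus $C\le1+\frac25(C-1)$, and so $C=1$.

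\emph{Step 2. The inequality.} By reflection it suffices to consider $B_+$. Let $\beta=d\alpha$, with $\alpha\in H^{1/2}$, be the two-form on $\Sp^3$ corresponding to $B$. By Step 1,
\begin{equation}\label{primal}
2h_+(\alpha)=\int_{\Sp^3}\alpha_+\wedge\beta\le[\alpha_+]\,\|\beta\|_{3/2}\le h_+(\alpha)^{1/2}\|\beta\|_{3/2}.
\end{equation}
In view of \eqref{transfer} and $\|\beta\|_{3/2}=|\Sp^3|^{-2/3}\|B\|_{3/2}$, this is \eqref{chiralineq}.

\emph{Step 3. Equality.} A direct computation gives $\mathcal H(B_0)=9\pi^2$ and $\|B_0\|_{3/2}=4S_3$. By \eqref{chiralineq} this forces
\begin{equation}\label{B0}
\|(B_0)_+\|_{-1/2}=3\pi,\qquad(B_0)_-=0 .
\end{equation}
By Lemma \ref{extension} the same holds for all M\"obius images of $B_0$, with the signs interchanged if the orientation is reversed.

Conversely, assume equality in \eqref{primal}, normalized so that $h_+(\alpha)=[\alpha_+]=1$ and $\|\beta\|_{3/2}=2$. Along the sequence of Lemma \ref{dense}, inequality \eqref{key} shows that $\delta_N\to0$, and hence $h_-(\gamma_N)\to0$. Therefore
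$$
\int\chi_N|\beta|\ge\int\gamma_N\wedge\beta\to2 ,
$$
while $\limsup E(\chi_N)\le1$ by Lemma \ref{cone}. A weak limit $\chi$ of the $\chi_N$ in $H^{1/2}$ then satisfies $\int\chi|\beta|\ge2$ and $E(\chi)\le1$. So equality holds in H\"older's inequality and in \eqref{beckner}. Thus $|\beta|=2\chi^2$, and after a M\"obius transformation $\chi\equiv1$. Now
$$
4=\int|\beta|^2\ge\int|\curl\alpha_+|^2\ge4h_+(\alpha)=4 .
$$
Hence $*\beta$ is an eigenform with eigenvalue $2$, and $\beta$ corresponds to a multiple of a rotation of $B_0$.
\end{proof}

From now on we work in Euclidean space with Lebesgue measure. We write $[A]=\inf\{\|A+\nabla\varphi\|_3:\varphi\in C_c^\infty(\R^3)\}$ and recall that $[A]=0$ for every curl free $A\in L^3$.

\begin{corollary}\label{gauge}
If $B\in\dot H^{-1/2}$ is divergence free, then
$$
[A_\pm]\le\frac32\,T_3\cdot\frac{\|B_\pm\|_{-1/2}}{3\pi}.
$$
Equality implies that $B_\pm$ is a multiple of a M\"obius image of $B_0$.
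\end{corollary}

\begin{proof}
We may assume $B_\pm\ne0$. By the Hahn--Banach theorem there is a divergence free $J$ with $\|J\|_{3/2}=1$ and
$$
[A_\pm]=\int_{\R^3}A_\pm\cdot J\,dx\le\|B_\pm\|_{-1/2}\|J_\pm\|_{-1/2}\le(2T_3)^{-1/2}\|B_\pm\|_{-1/2}.
$$
This is the claim, since $3\pi(2T_3)^{-1/2}=\frac32T_3$. In case of equality, $B_\pm$ is proportional to $J_\pm$, and $J=J_\pm$ is an optimizer in Theorem \ref{chiral}.
\end{proof}

\section{Proof of Theorem \ref{matrix}}\label{sec:dirac}

Let $V=\sigma\cdot A+M\in L^3$. On $\dot H^{1/2}(\R^3:\C^2)$ we consider the bounded Hermitian form
$$
Q(\phi,\phi')=\big(\phi,(-i\sigma\cdot\nabla-V)\phi'\big).
$$
Points of $\R^4$ are now written as $(t,x)$, and $\Ha_\pm=\{\pm t>0\}$. The space $\dot H^1$ consists of the $L^4$ functions with square integrable gradient. Its traces on $\{t=0\}$ are exactly the elements of $\dot H^{1/2}$, and the half-space form of \eqref{beckner} is
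\begin{equation}\label{trace}
\int_{\Ha_\pm}|\nabla\rho|^2\ge T_3\,\|\rho(0,\cdot)\|_3^2 .
\end{equation}

By \emph{data} on $\Ha_\pm$ we mean a choice of the following three objects:
\begin{itemize}
\item a real field $b$ with $\hat b\in C_c^\infty(\R^3\setminus\{0\})$ and $\curl b=\mp|\nabla|b$;
\item a real function $\varphi\in C_c^\infty(\R^4)$;
\item a function $0\le W\in C_c^\infty(\R^3)$ with $\|W\|_3<T_3$.
\end{itemize}
The first two define a vector potential on $\Ha_\pm$ and its tangential boundary value,
$$
\cA=(0,e^{-|t||\nabla|}b)+(\partial_t\varphi,\nabla_x\varphi),\qquad a=b+\nabla_x\varphi(0,\cdot).
$$
We put $\nabla^\cA=\nabla-i\cA$, $D_a=\sigma\cdot(-i\nabla_x-a)$ and
$$
\cD=\nabla^\cA_0-i\sum_{k=1}^3\sigma_k\nabla_k^\cA .
$$

The third defines a harmonic function $X\ge1$ on $\Ha_\pm$ whose outward normal derivative is $WX$. Indeed, by \eqref{trace} and the Lax--Milgram lemma there is a $Z\in\dot H^1$ with
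$$
\int_{\Ha_\pm}\nabla Z\cdot\nabla\zeta=\int_{\R^3}W(1+Z)\zeta\qquad\text{for all }\zeta\in\dot H^1 .
$$
Testing with the negative part of $Z$ shows that $Z\ge0$, and we set $X=1+Z$. By elliptic regularity $X$ is smooth up to the boundary. Since $Z$ is the Neumann potential of $WX\in C_c^\infty(\R^3)$, the function $X$ is bounded and $\nabla X\in L^2\cap L^\infty$. In particular, multiplication by any power of $X$ is bounded on $\dot H^1$.

We call $\Phi\in\dot H^1(\Ha_\pm:\C^2)$ \emph{admissible} if $\cD(X^{1/2}\Phi)=0$. Its trace is denoted by $\phi$.

\begin{lemma}\label{halfspace}
Let $\Phi$ be admissible, $\Psi=X^{1/2}\Phi$ and $\rho=|\Phi|$. Then
$$
\pm(\phi,D_a\phi)=\frac43\int_{\Ha_\pm}|\nabla\rho|^2+\frac16\int_{\R^3}W|\phi|^2
+\int_{\Ha_\pm}\frac1X\Big(|\nabla^\cA\Psi|^2-\frac43\big|\nabla|\Psi|\big|^2\Big),
$$
and the last integrand is nonnegative.
\end{lemma}

\begin{proof}
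We first claim that for all $\Phi_1,\Phi_2\in\dot H^1(\Ha_\pm:\C^2)$,
\begin{equation}\label{green}
\int_{\Ha_\pm}\langle\cD\Phi_1,\cD\Phi_2\rangle=\int_{\Ha_\pm}\langle\nabla^\cA\Phi_1,\nabla^\cA\Phi_2\rangle\mp(\phi_1,D_a\phi_2).
\end{equation}
By density, polarization and gauge invariance we may assume that $\Phi_1=\Phi_2$ is smooth with bounded support and that $\varphi=0$. Then $\cD=\partial_t+D_{b(t)}$ with $b(t)=e^{-|t||\nabla|}b$. For fixed $t$ we have, in $L^2(\R^3)$,
$$
\|\cD\Phi_1\|^2=\|\nabla^\cA\Phi_1\|^2+\frac d{dt}(\Phi_1,D_{b(t)}\Phi_1)+\big(\Phi_1,\sigma\cdot(\partial_tb-\curl b)\Phi_1\big).
$$
The last term vanishes by our choice of the helicity of $b$. Integration in $t$ gives \eqref{green}.

Take $\Phi_1=\Psi/X$ and $\Phi_2=\Psi$, so that the left side of \eqref{green} is zero. We have $\re(X^{-1/2}\phi,D_aX^{1/2}\phi)=(\phi,D_a\phi)$, because $-i\sigma\cdot\nabla_x\log X$ is skew-Hermitian. With $\xi=\nabla\log X$ we obtain
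$$
\pm(\phi,D_a\phi)=\int_{\Ha_\pm}\frac1X\Big(|\nabla^\cA\Psi|^2-|\Psi|\,\xi\cdot\nabla|\Psi|\Big).
$$
Since $X^{-1/2}\nabla|\Psi|=\nabla\rho+\frac12\rho\xi$,
$$
\frac1X\Big(\frac43\big|\nabla|\Psi|\big|^2-|\Psi|\,\xi\cdot\nabla|\Psi|\Big)=\frac43|\nabla\rho|^2+\frac16\big(2\rho\,\xi\cdot\nabla\rho-\rho^2|\xi|^2\big).
$$
The equation for $X$ gives
\begin{equation}\label{groundstate}
\int_{\Ha_\pm}\big(2\rho\,\xi\cdot\nabla\rho-\rho^2|\xi|^2\big)=\int_{\Ha_\pm}\nabla X\cdot\nabla\frac{\rho^2}X=\int_{\R^3}W\rho^2 ,
\end{equation}
first for smooth $\rho$ with bounded support and then by density. This proves the identity.

It remains to recall the improved Kato inequality. For $z\in\R^4$ let $e(z)=z_0-i\sum_kz_k\sigma_k$. This matrix is $|z|$ times a unitary one. For every orthonormal basis $v_0,\dots,v_3$ of $\R^4$, the equation $\cD\Psi=0$ reads
\begin{equation}\label{kato}
e(v_0)\nabla^\cA_{v_0}\Psi=-\sum_{k=1}^3e(v_k)\nabla^\cA_{v_k}\Psi .
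\end{equation}
By the Schwarz inequality, $|\nabla^\cA_{v_0}\Psi|^2\le\frac34|\nabla^\cA\Psi|^2$. If $v_0$ is parallel to $\nabla|\Psi|$, then $|\nabla|\Psi||\le|\nabla^\cA_{v_0}\Psi|$, and the last assertion follows.
\end{proof}

We say that the sign $\pm$ is \emph{good} if there are data on $\Ha_\pm$ such that $\pm Q(\phi,\phi)>0$ for every admissible $\Phi\ne0$.

\begin{lemma}\label{split}
If both signs are good, then \eqref{matrixeq} has no nontrivial solution in $L^p$ with $3/2<p<\infty$.
\end{lemma}

\begin{proof}
Fix suitable data on the two half-spaces. For $\Phi\in\dot H^1(\R^4:\C^2)$ define $\cL\Phi=X^{-1/2}\cD(X^{1/2}\Phi)$ on each half-space separately. Then
$$
\cL=\partial_t-i\sigma\cdot\nabla_x+\mathcal V
$$
with a matrix function $\mathcal V\in L^4(\R^4)$. By the Fourier transform, $\partial_t-i\sigma\cdot\nabla_x$ is an isomorphism from $\dot H^1$ to $L^2$. Multiplication by $\mathcal V$ is compact between these spaces. So $\cL$ is a Fredholm operator of index zero.

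If $\cL\Phi=0$, then the restrictions of $\Phi$ to $\Ha_+$ and $\Ha_-$ are admissible and have the same trace $\phi$. Thus $Q(\phi,\phi)$ is both nonnegative and nonpositive, and goodness forces $\Phi=0$. Hence $\cL$ is bijective.

Now let $\psi\in L^p$ solve \eqref{matrixeq}. By \cite[Theorem 2.1]{FL}, $\psi\in L^s$ for all $3/2<s<\infty$. (That theorem is stated for $V=\sigma\cdot A$, but its proof uses only that $V$ is a Hermitian matrix function in $L^3$.) In particular $\psi$ and $V\psi$ are in $L^2$, so $\psi\in H^1$ and $Q(\cdot,\psi)=0$.

Choose $\Phi_0\in\dot H^1(\R^4)$ with trace $\psi$, solve $\cL\Phi_-=1_{\Ha_+}\cL\Phi_0$, and put $\Phi_+=\Phi_0-\Phi_-$. Then $\Phi_\pm$ is admissible on $\Ha_\pm$, and $\psi=\phi_++\phi_-$. Therefore
$$
0=\re Q(\phi_+-\phi_-,\psi)=Q(\phi_+,\phi_+)-Q(\phi_-,\phi_-).
$$
By goodness, $\phi_+=\phi_-=0$, and so $\psi=0$.
\end{proof}

\begin{lemma}\label{good}
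If $[A_\pm]+\|M\|_3<\frac32T_3$, then the sign $\pm$ is good.
\end{lemma}

\begin{proof}
The field $A-A_+-A_-$ is curl free, so $[A-A_\mp]=[A_\pm]$. We can therefore choose $b$ close to $A_\mp$ in $\dot H^{1/2}$, and then $\varphi$, such that $U=|V-\sigma\cdot a|$ satisfies $\|U\|_3<\frac32T_3$. Next we choose $W$ so close to $\frac23U$ in $L^3$ that $\|W\|_3<T_3$ and $\|U-\frac16W\|_3<\frac43T_3$. By Lemma \ref{halfspace}, H\"older's inequality and \eqref{trace},
$$
\pm Q(\phi,\phi)\ge\Big(\frac43-\frac{\|U-\frac16W\|_3}{T_3}\Big)\int_{\Ha_\pm}|\nabla\rho|^2 .
$$
This is positive unless $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
If \eqref{matrixineq} fails, then $[A_\pm]+\|M\|_3<\frac32T_3$ for both signs by Corollary \ref{gauge}. Lemmas \ref{good} and \ref{split} then give $\psi=0$. The assertion about equality follows from \eqref{B0}, from $\|3(1+|x|^2)^{-1}\|_3=\frac32T_3$, and from the identities
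$$
-i\sigma\cdot\nabla\psi_0=\sigma\cdot A_0\,\psi_0=\frac3{1+|x|^2}\,\psi_0
$$
of \cite{LY}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:equality}

Inequality \eqref{mainineq} is the case $M=0$ of Theorem \ref{matrix}. By Theorem \ref{chiral}, the M\"obius images of $B_0$ give equality. For the converse we need a borderline version of Lemma \ref{good}.

\begin{lemma}\label{border}
Let $M=0$. If $B_\pm$ is a M\"obius image of $B_0$ and $B_\mp\ne0$, then the sign $\pm$ is good.
\end{lemma}

\begin{proof}
The reflection $(t,x)\mapsto(-t,-x)$ interchanges the signs, so we consider only the upper one. We have $B_+=\curl A_*$, where $A_*$ is the pull-back of $A_0$ under a M\"obius transformation. After a translation and a dilation, $|A_*|=\frac32W_*$ with $W_*=2(1+|x|^2)^{-1}$. Note that $\|W_*\|_3=T_3$. Choose a sequence of data on $\Ha_+$ such that
$$
b_N\to A_-\ \text{ in }\dot H^{1/2},\qquad A-a_N\to A_*\ \text{ and }\ W_N\to W_*\ \text{ in }L^3 .
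$$

Suppose that the sign $+$ is not good. Then there are admissible $\Phi_N$ with $\int|\nabla\rho_N|^2=1$ and $Q(\phi_N,\phi_N)\le0$. Let $K_N\ge0$ be the last integral in Lemma \ref{halfspace}. That lemma gives
$$
\frac43\Big(1-\int_{\R^3}W_*\rho_N^2\Big)+K_N\le o(1).
$$
The first term is nonnegative by \eqref{trace}, so both terms tend to zero. In what follows we pass to subsequences as needed.

A weak limit $\rho$ of the $\rho_N$ satisfies $\int W_*\rho^2=1\ge\int|\nabla\rho|^2$. Hence there is equality in H\"older's inequality and in \eqref{trace}, and the convergence in $\dot H^1$ is strong. So $\rho$ is harmonic with trace proportional to $W_*$. That is, $\rho$ is a positive multiple of $|z|^{-2}$, where $z=(1+t,x)$. By \eqref{groundstate},
$$
\int_{\Ha_+}|\nabla\rho_N-\rho_N\nabla\log X_N|^2=1-\int_{\R^3}W_N\rho_N^2\to0 .
$$
We multiply $X_N$ by a constant so that $X_N(1,0)=1$. This changes neither admissibility nor $K_N$. By Harnack's inequality, $X_N$ converges smoothly on compact subsets of $\Ha_+$ to a positive function, and the last display shows that the limit is a multiple of $\rho$.

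Since $K_N$ is bounded, the spinors $e^{-i\varphi_N}X_N^{1/2}\Phi_N$ are bounded in $H^1_{\rm loc}(\Ha_+)$. Their moduli converge strongly in that space. A weak limit $\Psi$ solves $\cD\Psi=0$ with the smooth potential $\cA=(0,e^{-t|\nabla|}A_-)$, and is therefore smooth. Its modulus is a positive multiple of $|z|^{-3}$. From $K_N\to0$, lower semicontinuity and the improved Kato inequality we get
$$
|\nabla^\cA\Psi|^2=\tfrac43\big|\nabla|\Psi|\big|^2 .
$$

Take $v_0=z/|z|$ in \eqref{kato}. Equality in the two estimates following \eqref{kato} means that $\nabla^\cA_{v_0}\Psi=-3|z|^{-1}\Psi$ and that the three terms on the right side of \eqref{kato} coincide. Thus $\nabla^\cA_\mu\Psi=\Omega_\mu(z)\Psi$, with matrices $\Omega_\mu$ that depend on $z$ only.

Let $\Gamma(z)=e(z)^*|z|^{-4}$. For every unit spinor $\eta$, the spinor $\Gamma\eta$ solves the equation with $\cA=0$ and has modulus $|z|^{-3}$. It also satisfies
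$$
|\nabla\Gamma\eta|^2=\tfrac12\Delta|z|^{-6}=\tfrac43\big|\nabla|z|^{-3}\big|^2 .
$$
So the same reasoning gives $\partial_\mu\Gamma=\Omega_\mu\Gamma$. It follows that $\nabla^\cA(\Gamma^{-1}\Psi)=0$. Since $\Psi$ vanishes nowhere, $d\cA=0$. This contradicts $B_-\ne0$.
\end{proof}

Suppose now that $B$ supports a zero mode and that equality holds in \eqref{mainineq}. By Lemma \ref{split} one of the signs, say $+$, is not good. Lemma \ref{good} gives $[A_+]\ge\frac32T_3$. By Corollary \ref{gauge}, $\|B_+\|_{-1/2}=3\pi$ and $B_+$ is a multiple of a M\"obius image of $B_0$. The factor is $\pm1$ by \eqref{B0}. Since $-B_0$ is a rotation of $B_0$, the field $B_+$ is itself a M\"obius image of $B_0$. Lemma \ref{border} now shows that $B_-=0$, which completes the proof of Theorem \ref{main}. \qed

\section{Some open problems}\label{sec:open}

The proof of the bound $2S_3$ in \cite{FL} shows that, in the presence of a zero mode, the quadratic form of $-\Delta-\frac12|B|$ is not positive definite on $\dot H^1(\R^3)$. The field $B_0$ shows that the coefficient $\frac12$ cannot be replaced by a number smaller than $\frac14$. Is the statement true with $\frac14$? This would be another strengthening of \eqref{wz}. We have not been able to prove or disprove it. By Lemmas \ref{halfspace} and \ref{split}, one way to attack it is to seek a version of Corollary \ref{gauge} in which form bounds replace the norms.

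Our method rests on the self-duality of two-forms in four dimensions, and so it is confined to $\R^3$. The bound of \cite{WZ2} on $\|B\|_{d/2}$ is attained in odd dimensions $d$ but not in even ones, and we have nothing to add about the best constant in the even case. It is also natural to ask whether Theorem \ref{chiral} extends to forms of middle degree in dimensions $d\equiv3\pmod4$, as \eqref{wzcurl} does by \cite{WZ1}.

\end{document}
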